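\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathfrak G}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Which norms are operator norms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We determine the finite-dimensional normed spaces that occur in the rational group ring of $F_2\times F_2$. A norm on $\R^d$ is the universal $C^*$-norm on the span of $d$ elements of this ring if and only if an algorithm can approximate it from above. Thus every finite-dimensional piece of the group ring of every finitely presented group has an isometric copy over $F_2\times F_2$, even with matrix coefficients of a given size. We also characterize joint numerical ranges, and prescribe them simultaneously for all representations and for the finite-dimensional ones. Finally, we show that invertibility in the $C^*$-algebra of a finitely presented RFD group can be undecidable.
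\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the geometry that the operator norm induces on finite-dimensional subspaces of a group ring. We begin with some notation. Let $\Gamma$ be a finitely presented group. We say that every unitary representation of $\Gamma$ is \emph{of class $u$}, and that the finite-dimensional ones are \emph{of class $f$}. For $t\in\{u,f\}$ and an element $a$ of $\C\Gamma$, or a matrix over $\C\Gamma$, we put
$$\|a\|_t:=\sup\{\|\pi(a)\|\mid \pi\text{ is of class }t\}.$$
For $\Gamma=F_2\times F_2$, these are the norms of $C^*(F_2)\otimes_{\max}C^*(F_2)$ and of $C^*(F_2)\otimes_{\min}C^*(F_2)$.

\begin{definition}
A continuous function $h\colon\R^d\to\R$ is \emph{upper semicomputable} if some algorithm, given $s\in\Q^d$, lists a decreasing sequence of rational numbers with limit $h(s)$. It is \emph{lower semicomputable} if $-h$ is upper semicomputable. The same terms apply to real numbers, viewed as constant functions.
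\end{definition}

Fritz, Netzer and Thom showed that $\|.\|_u$ can always be approximated algorithmically from above, and $\|.\|_f$ from below; see Corollary 2.2 and the proof of Theorem 1.5 in \cite{FNT}. For free groups much more is true: by their argument, the norm is a semialgebraic function on each finite-dimensional subspace. They asked whether $\|.\|_u$ is computable for $F_2\times F_2$. Goldbring and Sinclair \cite{GS} deduced a negative answer from Lin's theorem $\mathrm{MIP}^{\rm co}=\mathrm{coRE}$ \cite{Lin}, the companion of the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}.

That answer uses elements of unbounded size and says nothing about any fixed finite-dimensional subspace. Our first result describes these subspaces completely: semicomputability is the only restriction.

\begin{theorem}\label{norms}
Let $N$ be a norm on $\R^d$. There are $a_1,\dots,a_d\in\Q[F_2\times F_2]$ with
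$$N(s)=\|s_1a_1+\dots+s_da_d\|_u\qquad\text{for all }s\in\R^d$$
if and only if $N$ is upper semicomputable. The same holds for $\|.\|_f$ and lower semicomputable norms.
\end{theorem}

The statement about $\|.\|_u$ passes to every finitely presented group containing $F_2\times F_2$, such as $SL_n(\Z)$ for $n\geq4$. It also holds with matrix coefficients.

\begin{theorem}\label{matrix}
Let $e_1,\dots,e_d$ be linearly independent elements of a $C^*$-algebra and let $n\in\N$. Suppose that $N(s):=\|\sum_l s_l\otimes e_l\|$ is upper semicomputable on $M_n(\C)^d=\R^{2dn^2}$. Then there are $a_1,\dots,a_d\in\Q(i)[F_2\times F_2]$ with
$$N(s)=\Big\|\sum_l s_l\otimes a_l\Big\|_u\qquad\text{for all }s\in M_n(\C)^d.$$
\end{theorem}

The upper bounds of \cite{FNT} work equally for matrices. So the hypothesis holds for linearly independent $e_l\in\Q\Gamma\subset C^*(\Gamma)$, whatever the finitely presented group $\Gamma$ is. In this sense $F_2\times F_2$ plays the role for operator norms that a universal finitely presented group plays in Higman's embedding theorem \cite{Higman}.

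Both results follow from our main theorem, which controls the two norms at once. A \emph{convex body} is a compact convex set $K\subset\R^d$ with non-empty interior. Its support function is $h_K(s):=\max_{x\in K}s\cdot x$.

\begin{theorem}\label{main}
Let $K_f,K_u\subset\R^d$ be convex bodies, with $K_f$ contained in the interior of $K_u$. Assume that $h_{K_f}$ is lower semicomputable and $h_{K_u}$ is upper semicomputable. Then there are self-adjoint $a_1,\dots,a_d\in\Q[F_2\times F_2]$ such that
\begin{equation}\label{goal}
\Big\|s_0\otimes1+\sum_{l=1}^d s_l\otimes a_l\Big\|_t=\max_{x\in K_t}\Big\|s_0+\sum_{l=1}^d x_ls_l\Big\|
\end{equation}
for both $t\in\{u,f\}$, all $n\in\N$ and all $s_0,\dots,s_d\in M_n(\C)$.
\end{theorem}

In particular, $K_t$ is the \emph{joint numerical range} of $(a_1,\dots,a_d)$ in class $t$, that is, the closure of the set of all $(\langle\pi(a_l)\xi,\xi\rangle)_l$ with $\pi$ of class $t$ and $\|\xi\|=1$. For $d=1$ we obtain the following.

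\begin{corollary}\label{numbers}
If $0<\alpha<\beta$, with $\alpha$ lower and $\beta$ upper semicomputable, then some $a\in\Q[F_2\times F_2]$ has $\|a\|_f=\alpha$ and $\|a\|_u=\beta$. There is a single element of $\Z[F_2\times F_2]$ whose universal norm is not a computable real number.
\end{corollary}

The closest earlier results for objects of fixed size concern exact questions rather than approximation. Fu, Miller and Slofstra \cite{FMS} showed that membership in a fixed set of quantum correlations is undecidable. Fanizza et al.\ \cite{Fan} found a game whose value is attained at no finite level of the semidefinite hierarchy. The form of our statements is modelled on the description of entropies of subshifts of finite type by Hochman and Meyerovitch \cite{HM}.

Here is the idea of the proof. A representation and a vector determine a random point of $\R^d$, written in base $4$. By \cite{JNVWY,Lin}, which we use only through their main statements, a game of polynomial size in $j$ tests whether the first $j$ digits are compatible with $K_t$. We show that a single finite system of linear equations over the group ring can referee all of these games. Cheating at the $j$-th digit gains about $4^{-j}$, and we arrange that it costs more. An exact formula results only if all errors are quadratic in the defect of the equations, and a Lagrange multiplier achieves this. Finally, embezzlement of entanglement removes the unknowns of the system.

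We also settle a question raised after Theorem 1.6 of \cite{FNT}. Invertibility in $C^*(\Gamma)$ is decidable for free groups, and it was left open whether this holds for all residually finite-dimensional (RFD) groups.

\begin{proposition}\label{rfd}
There is a finitely presented RFD group $\Gamma$ for which no algorithm decides whether $a\in\Z\Gamma$ is invertible in $C^*(\Gamma)$.
\end{proposition}

Section \ref{secgames} provides the games, Section \ref{seclinear} the linear equations, and Section \ref{secdigits} combines them. The theorems are proved in Section \ref{secproofs}. Section \ref{secend} contains the proof of Proposition \ref{rfd} and some open problems.

\section{Games for convex bodies}\label{secgames}

In a \emph{game of size $m$}, a referee draws a seed $r\in\{0,1,2,3\}^m$ uniformly and sends questions $\mathsf x(r),\mathsf y(r)\in\{0,1\}^m$ to Alice and Bob. They return answers $\mathsf a,\mathsf b\in\{0,1\}^m$, and the referee accepts or rejects $(r,\mathsf a,\mathsf b)$. A strategy consists of a unit vector in a Hilbert space and a positive operator valued measure (POVM) on the answers for each question, such that Alice's operators commute with Bob's. Let $\omega_u$ be the supremum of the acceptance probability over all strategies, and $\omega_f$ the supremum over the finite-dimensional ones.

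These are the usual commuting operator value and tensor product value. In both cases projection valued measures suffice \cite{Fritz}. Passing to pure states, we may further assume that the projections act irreducibly on a separable space, so that Alice's projections generate a factor.

A family of games $(\G_w)$, indexed by the words in a finite alphabet, is \emph{efficient} if $\G_w$ has size $m(|w|)$ for a polynomial $m$, and the questions and the decision are computable in polynomial time from $w,r,\mathsf a,\mathsf b$. By padding we always take $m$ to be positive and strictly increasing.

\begin{theorem}[\cite{JNVWY}, \cite{Lin}]\label{mip}
Let $L$ be a set of words. Assume that $t=f$ and $L$ is recursively enumerable, or that $t=u$ and the complement of $L$ is recursively enumerable. Then there is an efficient family with $\omega_t(\G_w)=1$ for $w\in L$ and $\omega_t(\G_w)\leq1/2$ for $w\notin L$.
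\end{theorem}

As observed in \cite{JNVWY}, it follows that some game $\G^{\rm sep}$ has $\omega_f\leq1/2$ and $\omega_u=1$. Indeed, the games with $\omega_u<1$ can be enumerated \cite{NPA}, so otherwise the case $t=f$ would make the halting problem decidable.

From now on we fix $K_f$ and $K_u$ as in Theorem \ref{main}. After a rational translation and scaling, we may assume that
$$[-\kappa,\kappa]^d\subset K_f\subset K_u\subset[-1,1]^d$$
for some $\kappa>0$. Distances in $\R^d$ refer to the maximum norm. Our set of digits is $\D:=\{-3,-1,1,3\}^d$, and we write $\Phi(b):=\sum_{j\geq 1}4^{-j}b_j$ for a finite or infinite sequence of digits. The infinite sequences beginning with a word $w$ are mapped onto the cube $Q_w:=\Phi(w)+4^{-|w|}[-1,1]^d$. The prefix of length $j$ of $b$ is denoted by $b|_j$.

\begin{lemma}\label{family}
There are an efficient family $(\G_w)_{w\in\D^*}$ and a constant $C$ such that the following holds for all $b\in\D^\N$.
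\begin{enumerate}
\item[(a)] For $t\in\{u,f\}$, we have $\dist(\Phi(b),K_t)\leq C\sum 4^{-j}$, where the sum runs over all $j$ with $\omega_t(\G_{b|_j})\leq3/4$.
\item[(b)] If $\Phi(b)\in K_f$, then $\omega_f(\G_{b|_j})=1$ for all $j$. If $\Phi(b)\in\partial K_u$, then $\omega_u(\G_{b|_j})=1$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sets
\begin{align*}
L_f&:=\{w\mid\dist(\Phi(w),K_f)<2\cdot4^{-|w|}\},\\
L_u&:=\{w\mid\dist(\Phi(w),K_u)\leq2\cdot4^{-|w|}\}.
\end{align*}
We have $\dist(x,K_t)=\max_{\|s\|_1\leq1}(s\cdot x-h_{K_t}(s))$. For $x\in[-1,1]^d$, the function being maximized is $2$-Lipschitz in $s$, so finite rational nets approximate the maximum with a known error. Hence $L_f$ and the complement of $L_u$ are recursively enumerable. Let $(\G^f_w)$ and $(\G^u_w)$ be the corresponding families from Theorem \ref{mip}.

Choose $j_0$ such that each cube $Q_z$ with $|z|=j_0$ that meets $K_f$ lies in the interior of $K_u$. Call a word of length at least $j_0$ \emph{inner} if the cube of its prefix of length $j_0$ meets $K_f$, and \emph{outer} otherwise. For $|w|<j_0$, the game $\G_w$ always accepts. For inner $w$, put $\G_w:=\G_w^f$. For outer $w$, the referee plays $\G_w^u$ or $\G^{\rm sep}$ with equal probability, and tells the players which.

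If $|w|\geq j_0$ and $w\notin L_t$, then $\omega_t(\G_w)\leq3/4$. For $t=f$, this is because all outer words have $\omega_f\leq3/4$. For $t=u$, it is because all inner words lie in $L_u$. Now let $j\geq j_0$ be minimal with $b|_j\notin L_t$. The distance in (a) is at most $2$ if $j=j_0$, at most $3\cdot4^{1-j}$ if $j>j_0$, and zero if there is no such $j$. This proves (a).

If $\Phi(b)\in K_f$, the prefixes of length at least $j_0$ are inner and lie in $L_f$. If $\Phi(b)\in\partial K_u$, they are outer and lie in $L_u$, and we can use tensor products of strategies for $\G_w^u$ and $\G^{\rm sep}$. This proves (b).
\end{proof}

\section{Computation by linear equations}\label{seclinear}

Let $\Lambda=F\times F$, where $F$ is a free group of finite rank to which we add generators as the need arises. Elements of $\Q[F\times1]$ \emph{belong to Alice}, and elements of $\Q[1\times F]$ \emph{belong to Bob}. When a representation on a Hilbert space $H$ is given, we omit it from the notation. The symbols $\poly(\cdot)$ and $O(\cdot)$ stand for bounds that depend neither on the representation nor on any vectors.

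An \emph{instrument} is a finite family $(M_i)$, belonging to one player, with $\sum_iM_i^*M_i=1$. A \emph{free instrument} with $k$ members is made from new generators $g_1,\dots,g_k,h_1,\dots,h_{k-1}$ of that player by setting $h_k:=1$ and
$$M_i:=g_i\,\frac{1+h_i}2\cdot\frac{1-h_{i-1}}2\cdots\frac{1-h_1}2.$$
It can be represented by any family $(U_iP_i)$, where the $U_i$ are unitaries and the $P_i$ are projections with sum $1$: take $g_i=U_i$ and, for $i<k$, $h_i=2P_i-1$.

The main example is a \emph{stack} over an alphabet $\Sigma$. It is indexed by $\Sigma\sqcup\{\#\}$ and acts on the space $\ell^2(\Sigma^{\leq n})$ spanned by the words of length at most $n$. For $\sigma\in\Sigma$, the operator $M_\sigma$ sends $e_{\sigma w}$ to $e_w$ and kills all other basis vectors. The operator $M_\#$ is the projection onto $\C e_\emptyset$.

Suppose that the generators present before some construction are represented on $H$. An \emph{extension} of this representation is obtained by tensoring $H$ with one stack for each free instrument introduced in the construction. We identify $H$ with the subspace where all these stacks are empty.

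A \emph{linear system} is a finite list of expressions $c_0\xi+\sum_ic_i\eta_i$ with coefficients in $\Q\Lambda$. Given a representation and vectors $\xi,\eta_i\in H$, the \emph{defect} $\delta$ is the $\ell^2$-norm of the list of their values. We also write such expressions as equations.

It is easier to compute with a richer kind of system. A \emph{table} is a function $\varphi\colon\Sigma^*\to H$, and $\|\varphi\|_E$ denotes its $\ell^2$-norm on $E\subset\Sigma^*$. A \emph{word system} consists of finitely many unknown tables and finitely many equations of the following three types:
\begin{enumerate}
\item[(L)] $\sum_ic_i\varphi_i(z_iw)=0$ for all $w\in\Sigma^*$, where the $c_i$ belong to Alice;
\item[(R)] $\sum_ic_i\varphi_i(wz_i)=0$ for all $w\in\Sigma^*$, where the $c_i$ belong to Bob;
\item[(I)] $\varphi(\emptyset)-\xi=0$.
\end{enumerate}
Here the $z_i$ are fixed words, and the $\varphi_i$ are unknowns, not necessarily distinct. For given tables, let $\eps_n$ be the $\ell^2$-norm of the family of all left-hand sides, with $w$ restricted to length at most $n$.

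The next lemma stores a table in a single vector, as a Hankel matrix. The construction is a relative of the history states of Feynman and Kitaev \cite{KSV}.

\begin{lemma}\label{hankel}
For every word system there is a linear system, with one unknown $\eta$ for each table $\varphi$, such that the following holds.
\begin{enumerate}
\item[(a)] Given vectors with defect $\delta$, there are tables with $\eps_n\leq\poly(n)\delta$ for all $n$, for the same $\xi$.
\item[(b)] Given $\xi$ and finitely supported tables, there are vectors in an extension with defect $\sup_n\eps_n$ and $\|\eta\|^2=\sum_w(|w|+1)\|\varphi(w)\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give Alice and Bob free instruments $(A_\sigma)$ and $(B_\sigma)$ indexed by $\Sigma\sqcup\{\#\}$. For $w=\sigma_1\cdots\sigma_n$, put
$$A_w:=A_{\sigma_1}\cdots A_{\sigma_n},\qquad B_w:=B_{\sigma_n}\cdots B_{\sigma_1}.$$
The linear system contains $(A_\sigma-B_\sigma)\eta$ for every unknown $\eta$ and every $\sigma\in\Sigma$. For each equation of type (L), (R) or (I) it contains, respectively,
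$$\sum_ic_iB_{z_i}A_\#\eta_i,\qquad\sum_ic_iA_{z_i}B_\#\eta_i,\qquad A_\#B_\#\eta-\xi.$$

(a) Define $\varphi(w):=A_\#B_\#B_w\eta$ and $\tilde\varphi(w):=A_\#B_\#A_w\eta$. We have
$$(A_w-B_w)\eta=\sum_{k=1}^nA_{\sigma_1\cdots\sigma_{k-1}}B_{\sigma_{k+1}\cdots\sigma_n}(A_{\sigma_k}-B_{\sigma_k})\eta.$$
Each summand has $\ell^2$-norm at most $\delta$ as a function of $w\in\Sigma^n$. Thus $\|\varphi-\tilde\varphi\|_{\Sigma^n}\leq n\delta$.

Iterating the instrument identity gives $\sum_{w\in\Sigma^*}\|B_\#B_w\zeta\|^2\leq\|\zeta\|^2$ for every $\zeta$, and likewise for $A$. The operator $B_\#B_w$ commutes with Alice's coefficients. Applied to the expression for an equation of type (L), it yields $\sum_ic_i\varphi_i(z_iw)$. These vectors therefore have $\ell^2$-norm at most $\delta$. Applying $A_\#A_w$ gives the same bound for equations of type (R), with $\tilde\varphi_i$ in place of $\varphi_i$. Changing back to $\varphi_i$ costs $\poly(n)\delta$ on words of length at most $n$. Equations of type (I) hold up to $\delta$ by definition.

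(b) Let $A$ and $B$ act as sufficiently high stacks, and put
$$\eta:=\sum_{v,w\in\Sigma^*}\varphi(\bar vw)\otimes e_v\otimes e_w,$$
where $\bar v$ is the reversed word. Then $A_\sigma\eta=B_\sigma\eta$, and
$$B_zA_\#\eta=\sum_w\varphi(zw)\otimes e_\emptyset\otimes e_w,\qquad A_zB_\#\eta=\sum_w\varphi(wz)\otimes e_{\bar w}\otimes e_\emptyset.$$
Both assertions follow.
\end{proof}

A word system has access to both ends of a word. This is enough to run a computation.

\begin{lemma}\label{support}
Let $\Delta$ be a finite alphabet and let $L\subset\Delta^*$ be decidable in polynomial time. Over every sufficiently large alphabet $\Sigma\supset\Delta$, there is a word system with a distinguished unknown $\varphi$ and the following properties.
\begin{enumerate}
\item[(a)] For all tables, $\|\varphi\|_{\Delta^{\leq n}\setminus L}\leq\poly(n)\,\eps_{\poly(n)}$.
\item[(b)] Every finitely supported $\varphi$ that vanishes outside $L$ is part of an exact, finitely supported solution in an extension. Each table $\psi$ of this solution satisfies
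$$\sum_w(|w|+1)\|\psi(w)\|^2\leq\sum_w\poly(|w|)\|\varphi(w)\|^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We decide $L$ by a deterministic queue machine, a model that goes back to Post \cite{Post}. Its configurations are pairs of a state and a word. A rule $\rho=(q,\sigma,q',z)$ transforms $(q,\sigma w)$ into $(q',wz)$. On input $v\in\Delta^*$, the machine starts in $(q_0,v\$)$, where $\$$ is a new letter, and never returns to $q_0$. It halts after $\poly(|v|)$ steps, in the state $q_+$ if $v\in L$ and in the state $q_-$ otherwise. Such a machine exists, since one step of a one-tape Turing machine can be simulated by cycling its tape once through the queue.

Give Bob a free instrument $(E_\rho)$, indexed by the rules and $\#$. We use unknowns $\varphi_q$ and $\varphi_\rho$ for all states and rules, and the equations
$$\varphi(w)=\varphi_{q_0}(w\$),\qquad\varphi_{q_-}(w)=0,$$
$$\varphi_\rho(w)=\varphi_q(\sigma w),\qquad\varphi_\rho(w)=E_\rho\varphi_{q'}(wz)\qquad\text{for }\rho=(q,\sigma,q',z).$$
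The third is of type (L) and the others are of type (R).

(a) Consider the runs on inputs in $\Delta^{\leq n}\setminus L$. Let $p=\poly(n)$ bound their durations and the lengths of all words occurring in them. Let $C_k$ be the set of configurations that occur in these runs exactly $k$ steps before the end. Write $\psi(q,w):=\varphi_q(w)$, so that $\|\psi\|_{C_0}\leq\eps_p$.

If $\rho$ transforms $c=(q,\sigma w)$ into $c'$, then $\psi(c)-E_\rho\psi(c')$ is the difference of the errors of the last two equations at $(\rho,w)$. Each of the pairs $(\rho,w)$ and $(\rho,c')$ determines $c$. Since $E$ is an instrument, it follows that
$$\|\psi\|_{C_k}\leq\|\psi\|_{C_{k-1}}+2\eps_p.$$
Hence $\|\psi\|_{C_k}\leq(2k+1)\eps_p$. Now sum over $k\leq p$ and use the first equation.

(b) Let $E$ act as a sufficiently high stack over the set of rules. Put
$$\varphi_q(w):=\sum\varphi(v)\otimes e_{\rho_k\cdots\rho_1},$$
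summing over all $v\in L$ and $k\geq0$ such that the run on $v$ reaches $(q,w)$ by the rules $\rho_1,\dots,\rho_k$. Define $\varphi_\rho$ by the third equation. The fourth holds because $E_\rho$ selects the terms whose last rule is $\rho$ and removes that rule. The first two are clear.

The terms of the sum are orthogonal, since a configuration and the rules leading to it determine the input. Each input $v$ contributes to at most $\poly(|v|)$ configurations, each of length at most $\poly(|v|)$. This gives the estimate.
\end{proof}

We now describe interactive protocols abstractly. Let $T\subset\Delta^*$ be non-empty and closed under prefixes, and let $T_0\subset T$. Assume that both sets are decidable in polynomial time. For each $\sigma\in\Delta$, let $X_\sigma$ belong to Alice or to Bob, and put $X_w:=X_{\sigma_n}\cdots X_{\sigma_1}$ for $w=\sigma_1\cdots\sigma_n$. We call $(T,T_0,X)$ a \emph{protocol} if, in every representation,
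\begin{equation}\label{protocol}
\sum_{\sigma\,:\,w\sigma\in T}X_\sigma^*X_\sigma\leq1\quad(w\in T),\qquad\sum_{w\in T}|w|^kX_w^*X_w\leq c_k\quad(k\in\N),
\end{equation}
with constants $c_k$ independent of the representation. One should think of $T_0$ as the set of rejected transcripts.

\begin{proposition}\label{tree}
For every protocol there are a linear system and a constant $R$ with the following properties.
\begin{enumerate}
\item[(a)] All vectors with defect $\delta$ satisfy, for every $n$,
$$\sum_{w\in T_0,\,|w|\leq n}\|X_w\xi\|^2\leq\poly(n)\delta^2.$$
\item[(b)] Given a representation of the original generators, a unit vector $\xi$ and $\eps>0$, there are vectors $\eta_i$ of norm at most $R$ in an extension with
$$\delta^2\leq\eps+\sum_{w\in T_0}\|X_w\xi\|^2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Take the word systems of Lemma \ref{support} for $\Delta^*\setminus T$ and for $T\setminus T_0$, with distinguished unknowns $\varphi'$ and $\varphi''$. Add unknowns $\varphi$, $\psi$ and $\varphi_\sigma$ for $\sigma\in\Delta$, and the equations
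\begin{gather}
\varphi_\sigma(w)=X_\sigma\varphi(w),\qquad\psi(w\sigma)=\varphi_\sigma(w),\qquad\psi(\emptyset)=\xi,\label{grow}\\
\psi(w)=\varphi(w)+\varphi'(w),\qquad\varphi(w)=\varphi''(w).\label{prune}
\end{gather}
The first one is of type (L) or (R), according to the owner of $X_\sigma$. Our linear system is the one that Lemma \ref{hankel} attaches to this word system.

(a) By Lemmas \ref{hankel} and \ref{support}, we obtain tables for which, on words of length at most $n$, the following have $\ell^2$-norm at most $\poly(n)\delta$: the errors of all equations, the restriction of $\varphi'$ to $T$, and the restriction of $\varphi''$ to $T_0$. By \eqref{prune}, the same holds for $\varphi-\psi$ on $T$ and for $\varphi$ on $T_0$.

Let $\gamma_k$ be the $\ell^2$-norm of $w\mapsto\varphi(w)-X_w\xi$ on $T\cap\Delta^k$. From \eqref{grow} and the first inequality in \eqref{protocol}, we get $\gamma_0\leq\poly(n)\delta$ and
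$$\gamma_{k+1}\leq\gamma_k+\poly(n)\delta\qquad(k<n).$$
Thus $\gamma_k\leq\poly(n)\delta$ for all $k\leq n$, and (a) follows.

(b) Fix $n$. Let $\varphi(w):=X_w\xi$ for $w\in T\cap\Delta^{\leq n}$ and $\varphi(w):=0$ otherwise. Define $\varphi_\sigma$ and $\psi$ by \eqref{grow}, with $\psi=0$ outside $\Delta^*$. Let $\varphi'$ be the restriction of $\psi$ to $\Delta^*\setminus T$ and $\varphi''$ the restriction of $\varphi$ to $T\setminus T_0$, both extended by zero. Lemma \ref{support}(b) supplies the remaining tables.

Only the equations \eqref{prune} can fail. Their errors are the vectors $X_w\xi$ for $w\in T\cap\Delta^{n+1}$ and for $w\in T_0\cap\Delta^{\leq n}$, respectively. By the second inequality in \eqref{protocol}, the first contribution tends to zero as $n\to\infty$. The same inequality bounds the vectors provided by Lemma \ref{hankel}(b), independently of $n$, $\xi$ and the representation.
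\end{proof}

\section{Reading and testing the digits}\label{secdigits}

Give Alice a free instrument $(Z_b)_{b\in\D}$, and put $Z_w:=Z_{b_j}\cdots Z_{b_1}$ for $w=b_1\cdots b_j$. In every representation there is a unique POVM $\mu$ on $\D^\N$ that gives mass $Z_w^*Z_w$ to the set of sequences beginning with $w$. We are interested in the self-adjoint contractions
$$Y_l:=\int\Phi_l\,d\mu\qquad(1\leq l\leq d),$$
where $\Phi_l$ is the $l$-th coordinate of $\Phi$. Writing $b(l)$ for the $l$-th coordinate of a digit, we have
\begin{equation}\label{recursion}
Y_l=p_l+\frac14\sum_{b\in\D}Z_b^*Y_lZ_b,\qquad p_l:=\frac14\sum_{b\in\D}b(l)Z_b^*Z_b.
\end{equation}
The operator $Y_l$ is an infinite series in the generators. The next lemma replaces it by a finite expression, with an error that is quadratic in the defect. By a \emph{form} we mean an expression $\re\sum_{i,k}\langle c_{ik}\eta_k,\eta_i\rangle$ with $c_{ik}\in\Q\Lambda$, where $\eta_0:=\xi$.

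\begin{lemma}\label{reader}
There are a linear system and forms $S_1,\dots,S_d$ such that always
$$|S_l-\langle Y_l\xi,\xi\rangle|=O(\delta^2).$$
For every representation of the original generators and every unit vector $\xi$, the defect can be made arbitrarily small in an extension, using vectors of norm at most $2$.
\end{lemma}

\begin{proof}
Give Bob a free instrument $(C_\sigma)$ indexed by $\D\sqcup\{\#\}$. Put $P:=\frac12\sum_{b\in\D}Z_b^*C_b$, so that $\|P\|\leq1/2$. The unknowns are $\zeta,\zeta_1,\dots,\zeta_d$, and the system consists of
$$r_\#:=C_\#\zeta-\xi,\qquad r_b:=C_b\zeta-\tfrac12Z_b\zeta,\qquad(1-P)\zeta_l-p_l\zeta.$$
The forms are
$$S_l:=\langle p_l\zeta,\zeta\rangle-2\re\sum_\sigma\langle r_\sigma,C_\sigma\zeta_l\rangle.$$
Since $Y_l$ commutes with Bob's operators, \eqref{recursion} gives
\begin{equation}\label{pin}
(1-P)Y_l\zeta-p_l\zeta=-\frac12\sum_bZ_b^*Y_lr_b.
\end{equation}
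Hence $\|\zeta_l-Y_l\zeta\|=O(\delta)$. Next, we evaluate $\sum_\sigma\langle Y_l(C_\sigma\zeta-r_\sigma),C_\sigma\zeta-r_\sigma\rangle$ in two ways. By the definition of $r_\sigma$ and \eqref{recursion}, it equals
$$\langle Y_l\xi,\xi\rangle+\langle(Y_l-p_l)\zeta,\zeta\rangle.$$
Expanding instead, we find
$$\langle Y_l\zeta,\zeta\rangle-2\re\sum_\sigma\langle r_\sigma,C_\sigma Y_l\zeta\rangle+O(\delta^2).$$
Replacing $Y_l\zeta$ by $\zeta_l$ in the middle term costs $O(\delta^2)$, and the estimate follows.

For the last assertion, let $C$ act as a stack of height $n$, and take
$$\zeta:=\sum_{|w|\leq n}2^{-|w|}Z_w\xi\otimes e_{\bar w},\qquad\zeta_l:=Y_l\zeta.$$
Then $r_\#=0$ and $\sum_b\|r_b\|^2=4^{-n-1}$. The remaining errors are controlled by \eqref{pin}.
\end{proof}

Call a representation of $\Lambda$ on a separable space \emph{split} if there is a factor $\mathcal M$ that contains Alice's operators and commutes with Bob's. Extensions preserve this property, as well as finite dimension.

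\begin{proposition}\label{system}
There are a linear system, forms $S_1,\dots,S_d$ and positive integers $C,R$ such that the following holds for $t\in\{u,f\}$.
\begin{enumerate}
\item[(a)] For every representation of class $t$ there is a POVM $\nu$ on $K_t$ such that all vectors $\xi,\eta_i$ satisfy
$$\Big|S_l-\int x_l\,\langle d\nu(x)\xi,\xi\rangle\Big|\leq C\delta^2\qquad(1\leq l\leq d).$$
\item[(b)] Let $x\in K_f$ if $t=f$, and $x\in\partial K_u$ if $t=u$. For every $\eps>0$ there are a split representation of class $t$, a unit vector $\xi$ and vectors $\eta_i$ of norm at most $R$, with $\delta\leq\eps$ and $|S_l-x_l|\leq\eps$ for all $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\G_w)$ be the family of Lemma \ref{family}, of size $m(|w|)$. Give Alice new generators $U_0,U_1$ and a free instrument $(M_0,M_1)$. Give Bob $V_0,V_1$ and $(N_0,N_1)$ in the same way. A \emph{transcript} is a word
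$$w\star r\ \mathsf x(r)\ \mathsf a\ \mathsf y(r)\ \mathsf b,$$
where $w\in\D^*$, the symbol $\star$ is a separator, $r$ is a seed of $\G_w$, and $\mathsf a,\mathsf b$ are answers. We write the seven parts in disjoint alphabets, and attach the following elements to their letters.
$$\begin{array}{c|ccccccc}
\text{part}&w&\star&r&\mathsf x&\mathsf a&\mathsf y&\mathsf b\\ \hline
X_\sigma&\frac34Z_\sigma&\frac12&\frac12&U_\sigma&M_\sigma&V_\sigma&N_\sigma
\end{array}$$
Let $T$ be the set of prefixes of transcripts, and $T_0$ the set of rejected transcripts. Both are decidable in polynomial time.

The first condition in \eqref{protocol} holds because $\frac9{16}+\frac14\leq1$, there are four seed letters, and each question letter is determined by what precedes it. For the second, consider the words $z\in T$ that contain exactly $j$ digits. They have length at most $j+1+5m(j)$, and the sum of $X_z^*X_z$ over those of any fixed length is at most $(9/16)^j$. So we have a protocol. We take the union of its linear system with that of Lemma \ref{reader}, and the forms of that lemma.

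(a) Let $|w|=j$. Extend $U,M,V,N$ to words in the same way as $X$. The POVMs
$$\big((M_{\mathsf a}U_{\mathsf x})^*M_{\mathsf a}U_{\mathsf x}\big)_{\mathsf a},\qquad\big((N_{\mathsf b}V_{\mathsf y})^*N_{\mathsf b}V_{\mathsf y}\big)_{\mathsf b}$$
and the normalization of $Z_w\xi$, if this vector is non-zero, form a strategy for $\G_w$. The sum of $\|X_z\xi\|^2$ over all $z\in T_0$ beginning with $w\star$ equals $\frac14(9/16)^j\|Z_w\xi\|^2$ times the probability that this strategy is rejected. Proposition \ref{tree}(a) therefore gives
$$\sum_{|w|=j,\ \omega_t(\G_w)\leq3/4}\|Z_w\xi\|^2\leq(16/9)^j\poly(j)\delta^2.$$
With Lemma \ref{family}(a), we conclude that
$$\int\dist(\Phi(b),K_t)\,\langle d\mu(b)\xi,\xi\rangle\leq\sum_j(4/9)^j\poly(j)\delta^2=O(\delta^2).$$
Let $\nu$ be the image of $\mu$ under $\Phi$ followed by the Euclidean nearest point projection onto $K_t$. Then (a) follows from Lemma \ref{reader}.

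(b) Write $x=\Phi(b)$ and fix $J\in\N$. By Lemma \ref{family}(b), for each $j\leq J$ there is an irreducible projective strategy of class $t$ for $\G_{b|_j}$ that is rejected with probability at most $1/J$. Form the tensor product of these strategies.

Give each player an additional memory $\ell^2(\Delta^{\leq n})$ in the state $e_\emptyset$, where $\Delta$ is the alphabet of the protocol and $n>J+2m(J)$. Let $\xi$ be the resulting unit vector. For $\sigma\in\Delta$, choose a permutation $W_\sigma$ of the basis of the memory that sends $e_z$ to $e_{z\sigma}$ whenever $|z|<n$. Alice's generators act as follows.
\begin{itemize}
\item $Z_\sigma=W_\sigma P_\sigma$, where $P_\sigma$ projects onto the span of those $e_z$ with $b_{|z|+1}=\sigma$.
\item $U_\sigma=W_\sigma$.
\item $M_\sigma=W_\sigma P'_\sigma$, where $(P'_0,P'_1)$ is a projective measurement controlled by the memory. If the memory contains $b|_j$ with $j\leq J$, a question $\mathsf x$ and $k<m(j)$ answer letters, it measures bit $k+1$ of Alice's answer to $\mathsf x$ in the $j$-th strategy. Otherwise it has outcome $0$.
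\end{itemize}
Bob's generators act analogously. His memory contains no digits, but the length of his question determines $j$. This representation is split and of class $t$.

For $j\leq J$, the vector $Z_w\xi$ with $|w|=j$ vanishes unless $w=b|_j$. In that case the strategy in part (a) has the same answer distribution as the chosen one. Hence
$$|\langle Y_l\xi,\xi\rangle-x_l|\leq2\cdot4^{-J},\qquad\sum_{z\in T_0}\|X_z\xi\|^2\leq1/J+(9/16)^J.$$
For large $J$, Proposition \ref{tree}(b) and Lemma \ref{reader} now give the required vectors.
\end{proof}

\section{From linear systems to elements of the group ring}\label{secproofs}

It remains to express the unknowns $\eta_i$ in terms of $\xi$. For this we use embezzlement of entanglement, discovered by van Dam and Hayden \cite{vDH}. Its connection with factors of type $\mathrm{III}_1$ is due to van Luijk, Stottmeister, Werner and Wilming \cite{LSWW}. We include the argument for the version that we need.

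\begin{lemma}\label{embezzle}
Let $\mathcal M$ be a factor on a separable Hilbert space $H$, let $\xi,\xi_1,\dots,\xi_k\in H$ be unit vectors, and let $\eps>0$. There are a factor $\mathcal N$ on a Hilbert space $H'$, a unit vector $\Omega\in H'$, and unitaries $v_i\in\mathcal M\bar\otimes\mathcal N$ and $v_i'\in(\mathcal M\bar\otimes\mathcal N)'$ such that
$$\|v_iv_i'(\xi\otimes\Omega)-\xi_i\otimes\Omega\|<\eps\qquad(1\leq i\leq k).$$
If $H$ is finite-dimensional, then $H'$ can be chosen finite-dimensional.
\end{lemma}

\begin{proof}
If $H$ is finite-dimensional, then $H=H_1\otimes H_2$ and $\mathcal M=B(H_1)$. By \cite{vDH}, there is a finite-dimensional bipartite vector $\Omega$ such that local unitaries move $e\otimes\Omega$, for a fixed product vector $e$, to within $\eps/2$ of $\zeta\otimes\Omega$, for any given unit vector $\zeta\in H$. Apply this to $\xi$ and to $\xi_i$.

In general, let $\mathcal N$ be the Araki--Woods factor of type $\mathrm{III}_1$ on a separable space, and let $\Omega$ be any unit vector. Then $\mathcal M\bar\otimes\mathcal N$ is of type $\mathrm{III}_1$ \cite{Connes}. Like every type $\mathrm{III}$ factor on a separable space, it is in standard form. Let $\gamma=\eps^2/2$. By the theorem of Connes and St{\o}rmer \cite{CS}, any two normal states on a factor of type $\mathrm{III}_1$ are approximately unitarily equivalent. So we can choose $v_i$ such that
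$$\zeta:=v_i(\xi\otimes\Omega)\quad\text{and}\quad\zeta':=\xi_i\otimes\Omega$$
induce states at distance less than $\gamma^2$.

The representatives of these states in the positive cone are at distance less than $\gamma$ \cite{Haagerup}. They differ from $\zeta$ and $\zeta'$ by partial isometries in the commutant. Hence some contraction $v'$ in the commutant satisfies $\re\langle v'\zeta,\zeta'\rangle>1-\gamma$. By the Russo--Dye theorem, a unitary $v_i'$ in the commutant satisfies the same inequality, and then $\|v_i'\zeta-\zeta'\|<\eps$.
\end{proof}

All ingredients for the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{main}:]
The group $\Lambda$ embeds into $F_2\times F_2$ with finite index. By induction of representations, this embedding preserves both norms, also on matrices. So it suffices to find the elements in $\Q\Lambda$.

Take the data of Proposition \ref{system}. For each unknown $\eta_i$, give Alice new generators $g_i,h_i$ and Bob a new generator $g_i'$, and substitute
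$$\eta_i=R\,\frac{g_i+h_i}2\,g_i'\,\xi.$$
This produces self-adjoint elements $D,\hat S_1,\dots,\hat S_d\in\Q\Lambda$, with $D$ a sum of hermitian squares, such that $\delta^2=\langle D\xi,\xi\rangle$ and $S_l=\langle\hat S_l\xi,\xi\rangle$.

Put $c:=dC/\kappa$. Choose positive integers $M\geq\|D\|_u$ and $k\geq cM/2$, and define
$$\theta:=(1-D/M)^k,\qquad a_l:=\theta\hat S_l\theta.$$
For $0\leq\lambda\leq M$ we have $(1-\lambda/M)^{2k}(1+c\lambda)\leq e^{(c-2k/M)\lambda}\leq1$. Therefore
\begin{equation}\label{damp}
\theta(1+cD)\theta\leq1.
\end{equation}

We first prove ``$\leq$'' in \eqref{goal}. Fix a representation of class $t$, and let $\nu$ be as in Proposition \ref{system}(a). The operators $E_l:=\hat S_l-\int x_l\,d\nu$ satisfy $-CD\leq E_l\leq CD$. For each $l$, add to $\nu$ the positive masses $(CD\pm E_l)/(2\kappa)$ at the two points $\pm\kappa$ of the $l$-th coordinate axis. The result is a positive operator valued measure $\nu'$ on $K_t$ of total mass $1+cD$, with $\int x_l\,d\nu'=\hat S_l$.

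By \eqref{damp}, the measure $\theta\nu'\theta$ has total mass at most $1$. Placing the missing mass at the origin, we get a POVM $\nu''$ on $K_t$ with $a_l=\int x_l\,d\nu''$. Integration against a POVM is completely contractive on $C(K_t)$, and the inequality follows.

For ``$\geq$'', let $x$ be as in Proposition \ref{system}(b), and take the representation and the vectors provided there. Write $\eta_i=R\cos(\phi_i)\xi_i$ with unit vectors $\xi_i$, and apply Lemma \ref{embezzle}. On $H\otimes H'$, let the old generators act on $H$, and put
$$g_i:=e^{\mathrm i\phi_i}v_i,\qquad h_i:=e^{-\mathrm i\phi_i}v_i,\qquad g_i':=v_i'.$$
At the vector $\xi\otimes\Omega$, our substitution gives $\eta_i\otimes\Omega$ up to an arbitrarily small error. Thus there is a sequence of representations of class $t$ and unit vectors $\xi^{(n)}$ with
$$\langle D\xi^{(n)},\xi^{(n)}\rangle\to0,\qquad\langle\hat S_l\xi^{(n)},\xi^{(n)}\rangle\to x_l.$$
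Since $0\leq D\leq M$, we have $\|D\xi^{(n)}\|\to0$, and hence $\|\theta\xi^{(n)}-\xi^{(n)}\|\to0$. So $\langle a_l\xi^{(n)},\xi^{(n)}\rangle\to x_l$. Compressing to $\xi^{(n)}$ shows that the left-hand side of \eqref{goal} is at least $\|s_0+\sum_lx_ls_l\|$. This suffices also for $t=u$, because a continuous convex function on $K_u$ attains its maximum on the boundary.
\end{proof}

To prescribe only one of the two bodies, take a small or a large rational cube for the other.

\begin{proof}[Proof of Theorem \ref{norms} and Corollary \ref{numbers}:]
Semicomputability is necessary by the results of \cite{FNT} quoted in the introduction. Conversely, $N$ is the support function of its dual unit ball $K$. Theorem \ref{main} with $K_t=K$ gives $\|\sum_ls_la_l\|_t=\max_{x\in K}|s\cdot x|=N(s)$.

For the corollary, take $K_f=[-\alpha,\alpha]$ and $K_u=[-\beta,\beta]$. For its last assertion, let $\beta=1-\sum4^{-n}$, the sum running over all $n\geq1$ for which the $n$-th Turing machine halts, and clear denominators.
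\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}:]
The set
$$K:=\Big\{x\in M_n(\C)^d\ \Big|\ \Big\|\sum_ls_l\otimes x_l\Big\|\leq N(s)\text{ for all }s\in M_n(\C)^d\Big\}$$
is a convex body, since $N$ is a norm. Realize the $e_l$ on an infinite-dimensional Hilbert space $H$. Then $K$ contains $(V^*e_lW)_l$ for all isometries $V,W\colon\C^n\to H$. Every vector in $\C^n\otimes H$ lies in the range of some $1\otimes V$, so
$$N(s)=\max_{x\in K}\Big\|\sum_ls_l\otimes x_l\Big\|.$$

Enumerate the rational pairs $(s,q)$ with $N(s)<q$. Inside a fixed rational cube containing $K$, impose the first $k$ of the conditions $\|\sum_ls_l\otimes x_l\|\leq q$. The resulting compact semialgebraic sets decrease to $K$. Their support functions are computable by Tarski's quantifier elimination, and decrease to $h_K$. Hence Theorem \ref{main} applies with $K_u=K$. Assembling its $2dn^2$ elements into matrices, we obtain $c_1,\dots,c_d\in M_n(\Q(i)\Lambda)$ with $\|\sum_ls_l\otimes c_l\|_u=N(s)$.

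Finally, give Alice a free instrument $(M_1,\dots,M_n)$, and put
$$a_l:=\sum_{j,k}M_j^*(c_l)_{jk}M_k.$$
The column $(M_k)_k$ is an isometry, so $\|\sum_ls_l\otimes a_l\|_u\leq N(s)$. For the reverse inequality, tensor any representation of the old generators with $\C^n$, and let $M_k$ act as the $(1,k)$ matrix unit. Then $a_l$ acts as $c_l$.
\end{proof}

\begin{remark}
We obtain a description of all joint numerical ranges of self-adjoint tuples in $\Q[F_2\times F_2]$. In class $u$, they are precisely the non-empty compact convex sets whose affine hull is defined over $\Q$ and whose support function is upper semicomputable. In class $f$, replace ``upper'' by ``lower''. Indeed, both $\|.\|_u$ and $\|.\|_f$ are norms, so the affine hull is cut out by the linear relations among $1,a_1,\dots,a_d$. The support function is $\|\lambda+\sum_ls_la_l\|_t-\lambda$ for large $\lambda$. For the converse, apply Theorem \ref{main} in rational coordinates on the affine hull.
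\end{remark}

\section{Invertibility for RFD groups and open problems}\label{secend}

For RFD groups the norm is computable \cite{FNT}, so nothing like Theorem \ref{norms} can happen. Exact questions about the spectrum can still be undecidable. The following argument is independent of the previous sections. It is close in spirit to Grabowski's work on zero divisors over products of lamplighter groups \cite{Grabowski}.

\begin{proof}[Proof of Proposition \ref{rfd}:]
Let $\Gamma_0=(\Z/2\Z)\wr\Z^2$, with lamps $z_g$ for $g\in\Z^2$ and translations $g_1,g_2$. Then $C^*(\Gamma_0)=C(\{\pm1\}^{\Z^2})\rtimes\Z^2$. Given a finite set $\mathcal P$ of forbidden patterns $p\colon E_p\to\{\pm1\}$ on finite sets $E_p\subset\Z^2$, put
$$a:=\sum_{i=1}^2(1-g_i)^*(1-g_i)+\sum_{p\in\mathcal P}\ \prod_{g\in E_p}(1+p(g)z_g)\in\Z\Gamma_0.$$
All summands are positive. So $a$ fails to be invertible if and only if some state vanishes on each of them.

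Such a state restricts to a translation invariant probability measure for which the forbidden patterns have measure zero. Hence the subshift defined by $\mathcal P$ is non-empty. Conversely, a non-empty subshift carries an invariant probability measure, and the constant function in its $L^2$-space defines such a state. Thus $a$ is invertible if and only if the subshift is empty. This is undecidable by Berger's theorem \cite{Berger}, after coding tiles by binary blocks.

The finitely generated metabelian group $\Gamma_0$ embeds into a finitely presented metabelian group $\Gamma$ \cite{Baumslag}, and invertibility is unaffected by the inclusion $C^*(\Gamma_0)\subset C^*(\Gamma)$. The group $\Gamma$ is residually finite \cite{Hall}, so its regular representation is weakly contained in the finite-dimensional ones. Being amenable, $\Gamma$ is therefore RFD.
\end{proof}

Two problems are left open by our methods. First, the elements in Theorem \ref{matrix} depend on the size of the matrices.

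\begin{question}
Let $\Gamma$ be finitely presented. Is the span of every finite subset of $\Gamma$ in $C^*(\Gamma)$ completely isometric to a subspace of $C^*(F_2\times F_2)$?
\end{question}

Local embeddability into $C^*(F_\infty)$ provides no obstruction, since Roydor \cite{Roydor} has shown that it fails for $C^*(F_2\times F_2)$.

Second, we do not know whether the universal norm of $SL_3(\Z)$ is computable. This is Question 2.6 of \cite{FNT}; see also \cite{Goldbring}. Our construction needs two commuting non-abelian free groups, and $SL_3(\Z)$ contains no such pair.

\end{document}
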